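\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\VPbar}{\overline{\rm VP}}

\begin{document}

\title{\bf Algebraic dependence and approximative complexity\\ by counting coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo, Saxena and Sinhababu (CCC'18) proved three theorems about polynomials given by circuits. Algebraic dependence over finite fields is in AM $\cap$ coAM. Approximate polynomials satisfiability (APS) is NP-hard and in PSPACE. Hitting-sets for $\VPbar$ can be constructed in PSPACE, in every characteristic. Their proofs use Perron's bound, B\'ezout's theorem, projective joins and degrees, and theorems of Lehmkuhl--Lickteig and Heintz--Schnorr.

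We give short proofs of all three theorems that use none of these tools. The gap behind the AM protocols comes from two interpolations. For APS, a single induction produces either an approximate zero or a low-degree annihilator that rules one out. For hitting-sets, we write down one linear system with more unknowns than equations, and any non-root of any solution is a hitting-set. This last proof does not use APS, and for degree $r$ it needs only $2r$ field elements.
\end{abstract}

\noindent{\bf Keywords:} algebraic dependence, annihilator, Arthur-Merlin, polynomial method, approximate satisfiability, hitting-set, border VP, PSPACE.

\section{Introduction}

Let $\ff=(f_1,\dots,f_m)$ be a list of polynomials in $\F[\xx]=\F[x_1,\dots,x_n]$. An \emph{annihilator} of $\ff$ is a polynomial $P\in\F[Y_1,\dots,Y_m]$ with $P(\ff)=0$. The list is \emph{(algebraically) dependent} if it has a nonzero annihilator, and $\trdeg\ff$ is the length of a longest independent sublist. Given circuits for $\ff$, dependence can be tested in randomized polynomial time in characteristic zero, by computing the rank of the Jacobian. That test is wrong in characteristic $p$, as the single polynomial $x^p$ shows. For finite fields, Mittmann, Saxena and Scheiblechner \cite{MSS} obtained the bound $\mathrm{NP}^{\#\mathrm P}$, and Guo, Saxena and Sinhababu \cite{GSS} lowered it to AM $\cap$ coAM.

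\smallskip\noindent
{\bf Approximate zeros.} Kayal \cite{Kay} showed that it is NP-hard to tell whether the annihilators of $\ff$ all vanish at the origin. This problem is called \emph{AnnAtZero}. It was shown in \cite{GSS} to be equivalent to the following one, where $\aff$ denotes the algebraic closure of $\F$.

\begin{problem}[APS]
Given circuits for $\ff$, decide whether some $\beta\in\aff(\eps)^n$ satisfies $f_i(\beta)\in\eps\aff[\eps]$ for every $i$.
\end{problem}

The authors of \cite{GSS} placed APS in PSPACE. They deduced a PSPACE construction of hitting-sets for polynomials that are approximated by small circuits. That question comes from Mulmuley's work on Noether normalization \cite{Mul17}, and Forbes and Shpilka \cite{FS} had settled it over $\mathbb C$ by analytic methods.

Three recent papers \cite{BSTW,AHPS,AGOS} improve the bound for APS to the counting hierarchy, and \cite{AHPS} records the corresponding improvement for constructing hitting-sets. They build on the constant-depth resultants of Andrews, Garg and Schost \cite{AGS}. Moreover, \cite{BSTW,AHPS} start from the random reduction of \cite{GSS}, and \cite{AGOS} computes Chow forms. These stronger bounds thus need more machinery than the original ones. Our aim is to obtain the original ones with much less.

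\subsection{Our results}

We reprove the three main theorems of \cite{GSS}.

\begin{theorem}\label{thm:ad}
Deciding whether polynomials given by circuits over $\F_q$ are algebraically dependent is in {\rm AM} $\cap$ {\rm coAM}.
\end{theorem}

\begin{theorem}\label{thm:aps}
{\rm APS} is equivalent to {\rm AnnAtZero}. It is {\rm NP}-hard and belongs to {\rm PSPACE}.
\end{theorem}

\begin{theorem}\label{thm:hs}
Let $n,s,r\ge1$ be given in unary, and let $\F$ be $\Q$ or a given field $\F_q$ with $q\ge 2r$. In polynomial space one can construct a set $\mathcal H\subseteq\F^n$ of $\poly(n,s,\log r)$ points with the following property. Over any extension field of $\F$, every nonzero $n$-variate polynomial of degree at most $r$ that is approximated by a size-$s$ circuit is nonzero at some point of $\mathcal H$.
\end{theorem}

Theorem \ref{thm:hs} covers every algebraically closed field. Its condition on $q$ is weaker than the condition $q\ge\Omega(sr^6)$ used in \cite{GSS}.

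The algebra in our proofs of Theorems \ref{thm:aps} and \ref{thm:hs} works over arbitrary fields, and so do the algorithms, as uniform algebraic circuits of polynomial depth. Space bounds need a bit encoding of the field. We spell them out for finite fields and $\Q$; any fixed finitely generated field is handled in the same way.

\subsection{Proof ideas}

{\bf Proof idea of Theorem \ref{thm:ad}.} We keep the two protocols of \cite{GSS}, which estimate the size of the image and of a random fibre of $\ff$. The work is in showing that an independent list has a large image and small fibres. In \cite{GSS} this takes a random reduction to $m=n$, Perron's bound \cite{Per} to make most fibres finite over $\aff$, and B\'ezout's theorem to bound them. We argue instead that a small set lies in the zeros of a nonzero polynomial $P$ of low degree. Independence says that $P(\ff)\ne0$, so $\ff$ seldom lands in that set.

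This is the polynomial method, as used by Dvir \cite{Dvi} for Kakeya sets and by Dvir and Wigderson \cite{DW} for mergers. Entropy estimates for polynomial maps were obtained by other means in \cite{DGW,GVJZ}.

\smallskip\noindent
{\bf Proof idea of Theorem \ref{thm:aps}.} The proof in \cite{GSS} has two geometric parts. One derives approximate zeros from results of Lehmkuhl and Lickteig \cite{LL}. The other uses projective joins and degrees to show that a random projection reduces to the case $\trdeg\ff=m-1$. Our algorithm needs no projection, only a degree bound. If $\trdeg\ff\le m-2$, then $\ff$ has a \emph{homogeneous} annihilator. After a change of coordinates, this forces $f_m$ to be infinitesimal whenever the other $f_i$ are, so $f_m$ can be discarded. If $\trdeg\ff=m-1$, an irreducible annihilator either has a nonzero constant term or leads to an approximate zero.

The first case is one step of Noether normalization. Normalization is applied to APS in \cite{AHPS}, and Jelonek \cite{Jel} combined it with Perron's bound to prove an effective Nullstellensatz. In the second case we prescribe $m-1$ values along a line, choose a root and extend a homomorphism; this lifting argument appears in \cite{BSTW}. The degree bound alone also follows from the degree theory of varieties and \cite[Prop.~3]{Hei}. What we add is the induction, which gives the bound and the equivalence with AnnAtZero together, without that theory.

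\smallskip\noindent
{\bf Proof idea of Theorem \ref{thm:hs}.} In \cite{GSS}, hitting-sets exist by the theorem of Heintz and Schnorr \cite{HS}, and each candidate is checked by an APS instance. We get existence and the construction from one count. Dividing by a nonzero polynomial $g$ of degree at most $r$ compresses the functions on a grid of side $2r$ into a space of half the dimension, and it preserves their values at the zeros of $g$. On $h$ copies of the grid the saving is a factor $2^h$. This outweighs the cost of treating the parameters of the circuit for $g$ as indeterminates. Hence one nonzero function has remainder zero for all $g$ at once, and its non-roots are hitting-sets.

The principle that bad tuples are constrained because circuits have few parameters is from \cite{HS}. The count of remainders is the footprint bound \cite{GH}.

\section{Preliminaries}

Circuits are division-free with fan-in two. We write $d\ge1$ for an upper bound on the degrees of the $f_i$. The circuits supply such a bound with $\log d$ polynomial in the input size. The existence of an annihilator of a given degree, or of one with constant term $1$, is a linear question. It is therefore unaffected by extending the field.

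We use the Schwartz--Zippel lemma \cite{Sch}: a nonzero polynomial of degree $e$ over a finite field $K$ vanishes on at most an $e/|K|$ fraction of the points. Beyond basic algebra, we cite only the following standard facts.

\begin{fact}[Set lower bound {\cite{GS}, \cite[Ch.~8]{AB}}]\label{fact:gs}
Let $X$ be a set of polynomial-length strings whose membership problem is in {\rm NP}, and let $\theta>0$ be a rational number given in binary. There is an {\rm AM} protocol that Merlin can win with probability at least $7/8$ if $|X|\ge2\theta$, and with probability at most $1/8$ if $|X|\le\theta$.
\end{fact}

\noindent
{\bf Linear algebra.} Call a matrix \emph{explicit} if its entries are computed by a polynomial-space uniform arithmetic circuit of polynomial depth and size $2^{\poly}$. Adding or multiplying matrices or polynomials with $2^{\poly}$ coefficients costs polynomial depth, and so does a Kronecker product. Hence polynomially many such operations preserve explicitness. By repeated squaring, so do powers with exponent $2^{\poly}$.

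\begin{fact}[Rank \cite{Mul87,Ber,Bor}]\label{fact:rank}
Over a finite field or $\Q$, the rank of an explicit matrix is computable in polynomial space.
\end{fact}

Indeed, over any field the rank of an $N\times N$ matrix is computed by ring operations of depth $O(\log^2N)$ followed by zero tests \cite{Mul87,Ber}. If rationals are kept as unreduced fractions, all values have $2^{\poly}$ bits. We get a uniform Boolean circuit of polynomial depth, which can be evaluated in polynomial space \cite{Bor}.

\smallskip\noindent
{\bf Laurent series.} Let $\ord$ be the order in $\eps$ on $\aff((\eps))$, with $\ord0=\infty$. Let $\Omega$ be an algebraic closure of $\aff((\eps))$. The next two facts are used only in Section \ref{sec:aps}.

\begin{fact}[{\cite[Ch.~VII, Prop.~3.1]{Lan}}]\label{fact:ext}
If a ring $R'$ is integral over a subring $R$, then every homomorphism from $R$ to an algebraically closed field extends to $R'$.
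\end{fact}

\begin{fact}[{\cite[Ch.~II, \S2 and \S4]{Ser}}]\label{fact:series}
The valuation $\ord$ extends to $\Omega$. Every finite extension of $\aff((\eps))$ in $\Omega$ has the form $\aff((\tau))$, and on it $\ord$ is a positive multiple of the order in $\tau$.
\end{fact}

\noindent
{\bf Annihilators.} A crude substitute for Perron's bound is enough for us. It follows from the usual count of monomials.

\begin{lemma}[Small annihilator]\label{lem:ann}
A dependent list $\ff$ has a nonzero annihilator of degree at most $D_m:=((m+n)d)^{n+1}$.
\end{lemma}
\begin{proof}
Choose a set of variables $\xx_J$ that is a transcendence basis of $\F(\xx)$ over $\F(\ff)$. Since $\trdeg\ff\le m-1$, the list $(\ff,\xx_J)$ has length $N$ with $n+1\le N\le m+n$. Put $t:=(Nd)^n+1$, and form all $t^N\ge t^{n+1}$ monomials in this list with exponents below $t$. As polynomials in $\xx$ they have degree below $Ndt$, so they lie in a space of dimension at most $(Ndt)^n<t^{n+1}$. This gives a nontrivial relation $\sum_\gamma P_\gamma(\ff)\,\xx_J^\gamma=0$. Since $\xx_J$ is independent over $\F(\ff)$, every $P_\gamma$ annihilates $\ff$. Some $P_\gamma$ is nonzero, and its degree is at most $m(t-1)\le D_m$.
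\end{proof}

\section{Testing dependence: Proof of Theorem \ref{thm:ad}}

Let $K$ be the smallest extension of $\F_q$ whose size $q'$ is at least $16D_m(8md)^m$. Then $\log q'$ is polynomial in the input size. Arthur constructs $K$ by sampling an irreducible polynomial, with negligible probability of failure. View $\ff$ as a map $K^n\to K^m$, and set
\[
W:=D_m\,q'^{\,m-1},\qquad\text{so that}\qquad 16W\le\Big(\frac{q'}{8md}\Big)^m .
\]

\begin{lemma}[Gap]\label{lem:gap}
Let $a$ be uniform in $K^n$.

\noindent(1) If $\ff$ is dependent, then $|\ff(K^n)|\le W$.

\noindent(2) If $\ff$ is independent, then $\Pr[\ff(a)\in B]\le1/8$ for every $B\subseteq K^m$ with $|B|\le16W$.
\end{lemma}
\begin{proof}
(1) The annihilator of Lemma \ref{lem:ann} vanishes on the image, and it has at most $W$ zeros in $K^m$.

(2) Put $t:=\lfloor q'/(8md)\rfloor$. Since $(t+1)^m>|B|$, some nonzero $P\in K[Y_1,\dots,Y_m]$ of degree at most $t$ in each variable vanishes on $B$. By independence, $P(\ff)$ is a nonzero polynomial. Its degree is at most $mtd\le q'/8$, and it vanishes at every $a$ with $\ff(a)\in B$. Now apply Schwartz--Zippel.
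\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ad}]
\emph{AM protocol.} Put $\theta:=q'^{\,n}/(16W)$. Arthur picks $a\in K^n$ at random and runs Fact \ref{fact:gs} on the fibre $X:=\ff^{-1}(\ff(a))$ with threshold $\theta$.

If $\ff$ is dependent, there are at most $W$ nonempty fibres. Those of size below $2\theta$ cover at most $2\theta W=q'^{\,n}/8$ points, so $|X|\ge2\theta$ with probability at least $7/8$. If $\ff$ is independent, let $B$ be the set of values whose fibres are larger than $\theta$. Then $|B|\le q'^{\,n}/\theta=16W$, so $|X|\le\theta$ with probability at least $7/8$. In both cases the total error is at most $1/4$.

\emph{coAM protocol.} Run Fact \ref{fact:gs} on the image $X:=\ff(K^n)$ with threshold $W$; a preimage certifies membership. If $\ff$ is dependent, then $|X|\le W$. If $\ff$ is independent, then $|X|>16W$, since otherwise $B=X$ would contradict Lemma \ref{lem:gap}(2).
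\end{proof}

\section{Approximate satisfiability: Proof of Theorem \ref{thm:aps}}\label{sec:aps}

Call $\beta\in\aff((\eps))^n$ an \emph{approximate zero} of $\ff$ if $\ord f_i(\beta)>0$ for all $i$. An APS witness is an approximate zero. Conversely, truncating an approximate zero at a high enough power of $\eps$ gives Laurent polynomials that form an APS witness. Call an annihilator with nonzero constant term a \emph{refutation}.

\subsection{An approximate zero or a small refutation}

\begin{theorem}[Dichotomy]\label{thm:dich}
If $\ff$ has an approximate zero, then it has no refutation. Otherwise it has a refutation of degree at most $D_{m+1}$.
\end{theorem}
\begin{proof}
If $P$ is an annihilator and $\beta$ is an approximate zero, then $0=P(\ff(\beta))\equiv P(\mathbf0)\pmod\eps$. This proves the first sentence.

For the second we may work over $\aff$. Appending the zero polynomial to $\ff$ makes it dependent, and does not affect its approximate zeros or the least degree of a refutation. So it suffices to prove the following by induction on $m\ge1$:
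\begin{center}
\emph{A dependent list of length $m$ has an approximate zero or a refutation of degree at most $D_m$.}
\end{center}
This statement is invariant under invertible linear transformations of the list. By such a transformation and a scaling, we can make any one nonzero annihilator, of degree $e$ say, contain the term $Y_m^e$ with coefficient $1$. To do so, take as last basis vector a point where its top-degree form is nonzero. The annihilator is then \emph{monic} in $Y_m$.

\smallskip\noindent
\emph{Case 1: $\trdeg\ff\le m-2$.} Let $z$ be a new variable. The polynomials $zf_1,\dots,zf_m$ lie in a field of transcendence degree at most $m-1$, so they have a nonzero annihilator. Comparing powers of $z$ shows that each of its homogeneous components annihilates $\ff$. Making a nonzero component monic, we obtain
\[
f_m^e=\sum_{j=1}^eH_j(f_1,\dots,f_{m-1})\,f_m^{e-j},\qquad H_j\text{ a form of degree }j .
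\]
Let $\beta$ be an approximate zero of $(f_1,\dots,f_{m-1})$. If $\ord f_m(\beta)\le0$, then at $\beta$ every term on the right has larger order than the left side, which is impossible. So $\beta$ is an approximate zero of $\ff$. A refutation of the shorter list is also a refutation of $\ff$. The shorter list is still dependent, so the induction hypothesis applies.

\smallskip\noindent
\emph{Case 2: $\trdeg\ff=m-1$.} This includes the base case $m=1$. Some irreducible factor $P$ of the annihilator in Lemma \ref{lem:ann} also annihilates $\ff$. If $P(\mathbf0)\ne0$, we are done. So assume $P(\mathbf0)=0$, and make $P$ monic. We construct an approximate zero.

Since $f_m$ is algebraic over $\aff(f_1,\dots,f_{m-1})$, the polynomials $u_i:=f_i$ for $i<m$ are independent. Extend them by variables to a transcendence basis $\uu=(u_1,\dots,u_n)$ of $\aff(\xx)$. Each $x_i$ is a root of a nonzero polynomial over $\aff[\uu]$; let $b(\uu)$ be the product of their leading coefficients. Then every $x_i$ is integral over $R:=\aff[\uu,1/b]$. Pick $c\in\aff^n$ with $b(c)\ne0$. Then $b(\eps c)\neq0$, so $\uu\mapsto\eps c$ defines an $\aff$-algebra homomorphism $\varphi:R\to\Omega$.

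The polynomial $p(Y):=P(u_1,\dots,u_{m-1},Y)$ is monic and irreducible in $\aff[\uu][Y]$. By Gauss's lemma it is the minimal polynomial of $f_m$ over $\aff(\uu)$, and so $R[f_m]\cong R[Y]/(p)$. Its image $P(\eps c_1,\dots,\eps c_{m-1},Y)$ is monic, with constant term divisible by $\eps$. Up to sign that term is the product of the roots, so some root $\eta\in\Omega$ has positive order.

Extend $\varphi$ to $R[f_m]$ by $f_m\mapsto\eta$, and then to $R[\xx]$ by Fact \ref{fact:ext}. The point $\beta:=\varphi(\xx)$ satisfies
\[
\ff(\beta)=(\eps c_1,\dots,\eps c_{m-1},\eta),
\]
and all these values have positive order. By Fact \ref{fact:series}, the coordinates of $\beta$ lie in a field $\aff((\tau))$. Renaming $\tau$ as $\eps$ gives an approximate zero.
\end{proof}

\subsection{The algorithm and hardness}

\begin{proof}[Proof of Theorem \ref{thm:aps}]
Theorem \ref{thm:dich} shows that APS and AnnAtZero have the same YES instances. It also shows that $\ff$ is a NO instance exactly when
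\[
1\in\operatorname{span}_\F\{f_1^{e_1}\cdots f_m^{e_m}\;:\;1\le e_1+\dots+e_m\le D_{m+1}\}.
\]
There are $2^{\poly}$ such products, each of degree at most $dD_{m+1}$. Their coefficient vectors form an explicit matrix: expand the input circuits gate by gate, and then use repeated squaring. The condition holds iff appending the coefficient vector of $1$ leaves the rank unchanged. By Fact \ref{fact:rank}, this can be decided in PSPACE.

For hardness, take a 3-CNF formula. Let $\ff$ consist of all $x_i^2-x_i$ and, for each clause, the product of $1-x_i$ over its positive literals and of $x_i$ over its negative ones. A satisfying assignment is an approximate zero. Conversely, let $\beta$ be an approximate zero. Then $\ord(\beta_i^2-\beta_i)>0$ forces $\beta_i\in\aff[[\eps]]$, and setting $\eps=0$ gives a satisfying assignment.
\end{proof}

\section{Hitting-sets for $\VPbar$: Proof of Theorem \ref{thm:hs}}

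This section uses only Fact \ref{fact:rank} from the preceding ones. Let $K$ be any extension field of $\F$. A circuit over $K((\eps))$ \emph{approximates} $g\in K[\xx]$ if it computes a polynomial in $K[[\eps]][\xx]$ that equals $g$ modulo $\eps$. This includes approximation by circuits over $K(\eps)$, as in \cite{GSS}.

\smallskip\noindent
{\bf Universal polynomial.} We use the standard generic circuit (cf.\ \cite{HS}). Put $w_0:=1$ and $w_i:=x_i$ for $1\le i\le n$, and define
\[
w_k:=\Big(\sum_{j<k}y_{kj}w_j\Big)\Big(\sum_{j<k}y'_{kj}w_j\Big)\quad(n<k\le n+s),\qquad
\Psi(\yy,\xx):=\sum_{j\le n+s}y''_jw_j .
\]
Here $\yy$ lists all the parameters. There are $\ell\le(2s+1)(n+s+1)$ of them, and $\Psi$ has degree at most $\Delta:=2^{s+1}$ in $\yy$. Every gate of a circuit is a linear combination of $1$, the variables and the product gates computed so far. Hence a size-$s$ circuit over $K((\eps))$ computes $\Psi(\alpha,\xx)$ for some $\alpha\in K((\eps))^\ell$.

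\smallskip\noindent
{\bf Division on a grid.} Fix $S\subseteq\F$ with $|S|=2r$, and let $E$ be the space of functions $S^n\to\F$. It has dimension $M:=(2r)^n$. A basis is given by the \emph{reduced} monomials, those with all exponents below $2r$. Order monomials by degree and then lexicographically. The relations $\prod_{a\in S}(x_i-a)=0$ express any other monomial through smaller reduced ones.

Let $\mu$ be a monomial in $\xx$ of degree at most $r$. Write $c_\mu(\yy)$ for its coefficient in $\Psi$, and $\Psi_\mu$ for the sum of the terms of $\Psi$ whose $\xx$-monomial is at most $\mu$. Define an $M\times M$ matrix $T_\mu$ over $\F[\yy]$ by its action on reduced monomials $\nu$:
\[
T_\mu\,\nu:=\begin{cases}c_\mu\nu-(\nu/\mu)\,\Psi_\mu&\text{if }\mu\mid\nu,\\ c_\mu\nu&\text{otherwise,}\end{cases}
\]
where the result is rewritten in the reduced basis. This is one step of division by $\Psi_\mu$, with denominators cleared. The entries of $T_\mu$ are $\F$-linear combinations of the $\xx$-coefficients of $\Psi$, so they have degree at most $\Delta$.

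\smallskip\noindent
{\bf The linear system.} Let $h$ be the least positive integer with $2^h>M(hM\Delta+1)^\ell$. Then $h=O(\ell\log(\ell M\Delta))=\poly(n,s,\log r)$. Our unknown is a function $A:(S^n)^h\to\F$, that is, a vector in $E^{\otimes h}$. We require, identically in $\yy$, that
\begin{equation}\label{eq:sys}
\big(T_\mu^{M}\big)^{\otimes h}A=0\qquad\text{for every monomial $\mu$ of degree at most $r$.}
\end{equation}
Comparing coefficients of the monomials in $\yy$ turns this into a homogeneous linear system over $\F$.

\begin{lemma}[A solution exists]\label{lem:exist}
System \eqref{eq:sys} has a nonzero solution.
\end{lemma}
\begin{proof}
If $\mu\mid\nu$, then $T_\mu\nu$ involves only monomials smaller than $\nu$. Otherwise $T_\mu$ merely scales $\nu$. After $M$ steps, therefore, only monomials not divisible by $\mu$ remain. Such a monomial has a smaller exponent than $\mu$ in some variable, so there are at most $\deg(\mu)\,(2r)^{n-1}\le M/2$ of them.

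Thus $(T_\mu^M)^{\otimes h}$ has at most $(M/2)^h$ nonzero rows, and its entries have degree at most $hM\Delta$ in $\ell$ variables. There are at most $M$ choices of $\mu$. So the number of nontrivial equations is at most
\[
M\,(M/2)^h\,(hM\Delta+1)^\ell<M^h=\dim E^{\otimes h}.\qedhere
\]
\end{proof}

\begin{lemma}[Non-roots hit]\label{lem:hit}
Let $A$ solve \eqref{eq:sys}. Let $g\in K[\xx]$ be nonzero, of degree at most $r$, and approximated by a size-$s$ circuit. If $g$ vanishes at $v_1,\dots,v_h\in S^n$, then $A(v_1,\dots,v_h)=0$.
\end{lemma}
\begin{proof}
Choose $\alpha$ such that $\Psi(\alpha,\xx)$ lies in $K[[\eps]][\xx]$ and equals $g$ modulo $\eps$. Let $c\mu$ be the leading term of $g$, where $c\in K$ is nonzero. Modulo $\eps$ we have $c_\mu(\alpha)\equiv c$ and $\Psi_\mu(\alpha,\xx)\equiv g$. The entries of $T_\mu(\alpha)$ lie in $K[[\eps]]$; let $T$ be this matrix modulo $\eps$. Substituting $\yy=\alpha$ in \eqref{eq:sys} and reducing modulo $\eps$ gives $(T^M)^{\otimes h}A=0$.

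For every reduced monomial $\nu$, the function $T\nu-c\nu$ is a multiple of $g$. Writing $\ev_v$ for evaluation at $v$, we get $\ev_{v_i}\circ\,T=c\cdot\ev_{v_i}$ for each $i$. Therefore
\[
0=(\ev_{v_1}\otimes\dots\otimes\ev_{v_h})\,(T^M)^{\otimes h}A=c^{Mh}A(v_1,\dots,v_h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hs}]
The coefficient matrix of \eqref{eq:sys} is explicit: expand $\Psi$, form each $T_\mu$, square repeatedly, and take Kronecker products. Go through the tuples $(v_1,\dots,v_h)\in(S^n)^h$, reusing space. For each one, test by Fact \ref{fact:rank} whether appending the row $\ev_{v_1}\otimes\dots\otimes\ev_{v_h}$ raises the rank. This happens exactly when some solution $A$ is nonzero at the tuple. By Lemma \ref{lem:exist} some tuple passes the test, and we output the first. By Lemma \ref{lem:hit} its points form a hitting-set.
\end{proof}

\section{Conclusion}

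Each of the three theorems rests on comparing a number of unknown coefficients with a number of linear conditions. Theorems \ref{thm:ad} and \ref{thm:hs} need no geometry at all, and Theorem \ref{thm:aps} needs only one lifting step from commutative algebra.

We made no attempt to optimize the exponential degree bounds, and our arguments do not give the counting-hierarchy bounds of \cite{BSTW,AHPS,AGOS}. It would be interesting to know whether the tensor structure of system \eqref{eq:sys} yields such a bound for hitting-sets without resultants.

\end{document}
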